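\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}

\title[$L^1$-Theory for Fokker--Planck Equations]{$L^1$-Theory for Fokker--Planck Equations with Measurable Degenerate Diffusion and Sobolev Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness and $L^1$-comparison for distributional solutions of $\partial_tu-\Delta(au)+\nabla\cdot(uV)=f$ when $V$ is a Sobolev vector field and $a\ge0$ is only measurable. Neither ellipticity nor a bound on $\nabla\cdot V$ is required. This joins the DiPerna--Lions theorem for transport with the Brezis--Crandall theorem for diffusion. The result extends to every monotone diffusion $\Delta\beta(t,x,u)$. It gives uniqueness in law, among processes with bounded densities, for the associated degenerate McKean--Vlasov equations. In the proof, the test function is built from the solution through a double obstacle problem.
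\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction and main contributions}

Let $T>0$, $N\ge1$ and $Q:=(0,T)\times\R^N$. We study the uniqueness of distributional solutions of the Fokker--Planck equation
\begin{equation}\label{lin}
\partial_tu-\Delta(au)+\nabla\cdot(bu)=f\quad\text{in }Q,\qquad u(0)=u_0,
\end{equation}
where $a(t,x)\ge0$ is a scalar and $b(t,x)$ is a vector field. Two extreme cases are classical. If $a=0$, Sobolev regularity of $b$ is enough \cite{DL}. If $b=0$, then $a$ may be any bounded measurable function \cite{BC,BRR,BeRu}.

To our knowledge, it was open whether uniqueness holds under these assumptions when both terms are present. The two proofs do not combine. The first mollifies the equation, and this destroys the only available information on $au$, namely that it has the sign of $u$. The second estimates $u$ in $H^{-1}$, a norm which non-Lipschitz flows do not propagate.

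The question arises in the study of the nonlinear equation
\begin{equation}\label{nonlin}
\partial_tu-\Delta\beta(t,x,u)+\nabla\cdot\big(uV+\Phi(t,x,u)\big)=f,\qquad u(0)=u_0,
\end{equation}
with $\beta$ nondecreasing in $u$. For $f=0$, the associated McKean--Vlasov equation is
\begin{equation}\label{sde}
\left\{\begin{aligned}
&dX_t=\Big(V+\frac{\Phi(\cdot,u)}{u}\Big)(t,X_t)\,dt+\Big(\frac{2\beta(\cdot,u)}{u}\Big)^{1/2}(t,X_t)\,dW_t,\\
&\operatorname{Law}(X_t)=u(t,x)\,dx .
\end{aligned}\right.
\end{equation}
Here $W$ is a Brownian motion, $\beta$ and $\Phi$ vanish at $u=0$, and $0/0:=0$. Uniqueness in law for \eqref{sde} rests on uniqueness for \eqref{lin} with $a=\beta(\cdot,u)/u$. This coefficient vanishes on an unknown set and in general has no known regularity.

We answer the question affirmatively. To give the simplest form of the results, take $b=V$ and $\Phi=0$, with
\begin{equation}\label{DLV}
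V\in L^1(0,T;W^{1,1}_\loc(\R^N))^N,\qquad \frac{|V|}{1+|x|}\in L^1(0,T;L^1)+L^1(0,T;L^\infty).
\end{equation}
\begin{enumerate}
\item For every measurable $a$ with $0\le a\le C(1+|x|^2)$, problem \eqref{lin} has at most one distributional solution in $L^\infty(0,T;L^1\cap L^\infty)$. Such solutions satisfy the $L^1$-comparison principle.
\item The same holds for \eqref{nonlin} if $\beta=\beta(u)$ is continuous, or if $\beta$ is merely measurable in $(t,x,u)$ and $|\beta|\le C|u|$.
\item In these cases \eqref{sde} has, in law, at most one solution with bounded densities. It has exactly one for $\beta(u)=u^m$, $m\ge1$, and for $\beta(u)=(u-1)^+$, provided $u_0$ is bounded and $(\nabla\cdot V)^-\in L^1(0,T;L^\infty)$.
\end{enumerate}
The general statements are Theorems \ref{main} and \ref{mv}. The first also covers unbounded solutions, under the DiPerna--Lions duality between $u$ and $\nabla V$. Both allow an additional drift of size $g\sqrt a$, where $g$ has no regularity.

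Our argument has a parallel in Igbida's treatment \cite{Ig} of the Hele-Shaw flow $\partial_tu-\Delta p+\nabla\cdot(uV)=f$, $u\in\Sign(p)$. There the graph splits the domain into a region where the equation is elliptic and a region where it is pure transport. The second order term is then controlled by a one-sided inequality, and this is enough to run a DiPerna--Lions renormalization.

Equation \eqref{lin} contains no such graph, but one appears in our proof. Given a test function $\xi\ge0$, we solve at each time
\begin{equation}\label{idea}
\mu-\eps\Delta\psi=u,\qquad \psi\in\xi\,\Sign^+(\mu),
\end{equation}
and we test \eqref{lin} with $\psi$. Problem \eqref{idea} is a driftless version of the stationary problem in \cite[Section 3]{Ig}, with the graph inverted. Where $\mu\neq0$, the function $\psi$ equals $0$ or $\xi$, and the transport term is renormalized exactly. Where $\mu=0$, we have $-\eps\Delta\psi=u$, so that $au\,\Delta\psi\le0$ whatever $a$ is. The remaining error has size $\eps|\nabla V||\nabla\psi|^2$, and it vanishes in the limit. We reach a local Kato inequality without the doubling of variables used in \cite{Ig}, which would require regularity of $a$.

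\subsection{Motivation and related works}

The theory of DiPerna and Lions \cite{DL} was extended to $BV$ fields by Ambrosio \cite{Am}. Degenerate diffusions were added by Figalli \cite{Fi}, for matrices independent of $x$, and by Le Bris and Lions \cite{LL}, for matrices $\sigma\sigma^{T}$ with $\sigma$ in a Sobolev space. Further results in this direction are in \cite{RZ,Tr,CJ}; see \cite{LM} for recent stability estimates. This line of work allows anisotropic diffusion, but in the degenerate case it relies on weak differentiability of the diffusion coefficient. We remove that requirement for scalar coefficients and, in Section \ref{ext}, for scalar multiples of Lipschitz positive definite matrices.

Measurable degenerate coefficients were treated by Blanchard, R\"ockner and Russo \cite{BRR} and by Belaribi and Russo \cite{BeRu}. They use the method of Brezis and Crandall \cite{BC} and have no drift. A Lipschitz drift can be absorbed in an $H^{-1}$ estimate by Gronwall's lemma, as in \cite{DDP}.

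For \eqref{nonlin} and \eqref{sde}, the closest result we know is due to Barbu and R\"ockner \cite{BR}; see \cite{BLR} for recent work on $x$-dependent coefficients. In \cite{BR}, the function $\beta=\beta(u)$ is $C^1$ and the increments of the flux are dominated by those of $\beta$. In our notation this is a case with $V=0$ and $g$ bounded. It excludes a linear drift as soon as $\beta'$ vanishes somewhere. Sobolev drifts are allowed in the theory of entropy solutions \cite{KR}, which follows Carrillo \cite{Ca}, and in Igbida's work on Hele-Shaw and porous medium flows \cite{Ig,Ig2}. These results concern finite energy solutions, with a nonlinearity independent of $(t,x)$. They do not apply to the frozen equation \eqref{lin}.

Several of our tools are borrowed. The functional $J_\eps$ below is a localized Moreau--Yosida regularization in $H^{-1}$, in the spirit of Brezis \cite{Br}. The regularity theory for \eqref{idea} is that of Lewy and Stampacchia \cite{LS}. The integration by parts in Lemma \ref{drift} is the usual one in $H^{-1}$ estimates. Drifts dominated by the diffusion appear in \cite{LL}. The passage from the PDE to the law of the process follows \cite{SV,Tr,BR}.

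\subsection{Plan of the paper}

The next subsection fixes the assumptions and the notion of solution. In Section \ref{comp} we derive a renormalized formulation, then Kato's inequality, and then the comparison principle. Section \ref{stoch} deals with \eqref{sde}. Section \ref{ext} treats matrix coefficients and discusses the assumptions. The Appendix contains the analysis of \eqref{idea}.

\subsection{Preliminaries, remarks and main assumptions}

The graph $\Sign^+$ equals $0$ on $(-\infty,0)$, $[0,1]$ at $0$, and $1$ on $(0,\infty)$. We write $\Sign_0$ for the usual sign function, $[u>0]$ for the set where $u>0$, and $B_R$ for the ball of radius $R$ centered at the origin.

Fix $1\le q\le\infty$ and $1\le r<\infty$. Let $q'$ and $s\in(1,\infty]$ be the conjugate exponents of $q$ and $r$, and set
$$E:=L^q(0,T;L^r_\loc(\R^N)),\qquad E':=L^{q'}(0,T;L^s_\loc(\R^N)).$$
The main case is $q=r=1$, in which $E'$ consists of locally bounded functions. We always assume the following.
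\begin{itemize}
\item The field $V$ and the function $g\ge0$ satisfy $|V|,\ |\nabla V|,\ g^2\in E$.
\item The functions $\beta$ and $\Phi$ are Borel and vanish at $z=0$, the map $z\mapsto\beta(t,x,z)$ is nondecreasing, and
\begin{equation}\label{struct}
|\Phi(\cdot,z)-\Phi(\cdot,\hat z)|^2\le g^2\,(z-\hat z)\big(\beta(\cdot,z)-\beta(\cdot,\hat z)\big).
\end{equation}
\end{itemize}
Condition \eqref{struct} is only needed for $z,\hat z$ in the range of the solutions considered. Equation \eqref{lin} is the case $\beta=az$, $\Phi=(b-V)z$, and then \eqref{struct} reads
\begin{equation}\label{structlin}
|b-V|\le g\sqrt a .
\end{equation}
Both \eqref{lin} and \eqref{nonlin} have the form
\begin{equation}\label{gen}
\partial_tu-\Delta p+\nabla\cdot(uV+F)=f\quad\text{in }Q,\qquad u(0)=u_0 .
\end{equation}

\begin{definition}[Notion of solution]
Let $u_0\in L^1_\loc(\R^N)$ and $f\in L^1(0,T;L^1_\loc)$. A triple $(u,p,F)$ is a solution of \eqref{gen} if $u\in E'$, $p\in E$, $|F|\in L^1(0,T;L^1_\loc)$ and
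$$\iint_Q\big(u\,\partial_t\zeta+p\,\Delta\zeta+(uV+F)\cdot\nabla\zeta+f\zeta\big)+\int u_0\,\zeta(0)=0$$
for all $\zeta\in\D([0,T)\times\R^N)$. It is \emph{admissible} if
\begin{equation}\label{growth}
\iint_Q\frac{|uV+F|}{1+|x|}<\infty\qquad\text{and}\qquad
\lim_{R\to\infty}\frac1{R^{\max(N,2)}}\int_0^T\!\!\int_{B_R}|p|=0 .
\end{equation}
We call $u$ an (admissible) solution of \eqref{nonlin} if $(u,\beta(\cdot,u),\Phi(\cdot,u))$ is an (admissible) solution of \eqref{gen}. This applies in particular to \eqref{lin}.
\end{definition}

\begin{remark}\label{remgrowth}
No derivative of $u$ or $p$ is assumed to be a function. Condition \eqref{growth} only restricts the behavior at infinity. Let $u\in L^\infty(0,T;L^1\cap L^\infty)$. The first part of \eqref{growth} holds if $F=0$ and $V$ satisfies \eqref{DLV}. The second part holds if $|p|\le C(1+|x|^2)|u|$, by dominated convergence. It also holds if $p=\beta(u)$ with $\beta$ continuous, since then $|p|\le\eta+C_\eta|u|$ for every $\eta>0$. These are the cases listed in the introduction.
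\end{remark}

\section{$L^1$-Comparison principle}\label{comp}

Our main result uses nothing about $p$ beyond its sign and its integrability.

\begin{theorem}\label{main}
Let $(u,p,F)$ be an admissible solution of \eqref{gen} such that
\begin{equation}\label{sign}
up\ge0\quad\text{and}\quad|F|\le g\sqrt{up}\qquad\text{a.e. in }Q.
\end{equation}
Then, for a.e. $t\in(0,T)$,
$$\int_{\R^N}u(t)^+\le\int_{\R^N}u_0^++\int_0^t\!\!\int_{\R^N}f^+ .$$
\end{theorem}

By \eqref{struct}, the difference of two admissible solutions of \eqref{nonlin} satisfies the assumptions of the theorem. This gives the following corollary.

\begin{corollary}\label{cor}
Let $u_1,u_2$ be admissible solutions of \eqref{nonlin}, or of \eqref{lin} under \eqref{structlin}, with data $(u_{0,1},f_1)$ and $(u_{0,2},f_2)$. Then, for a.e. $t$,
$$\int(u_1-u_2)^+(t)\le\int(u_{0,1}-u_{0,2})^++\int_0^t\!\!\int(f_1-f_2)^+,$$
and the same inequality holds with absolute values in place of positive parts. In particular, ordered data give ordered solutions, and each problem has at most one admissible solution.
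\end{corollary}

Until the proof of Theorem \ref{main}, we fix $0\le\xi\in\D(\R^N)$ and an open ball $B$ containing its support. Integrals in $x$ and norms $\|\cdot\|_k$ are taken over $B$. For $0<\eps\le1$ and $v\in L^1(B)$, define
$$J_\eps(v):=\sup\Big\{\int\Big(v\zeta-\frac\eps2|\nabla\zeta|^2\Big)\ :\ \zeta\in H^1(B),\ 0\le\zeta\le\xi\Big\}.$$
This functional is Lipschitz on $L^1(B)$, with constant $\|\xi\|_\infty$. It is our approximation of $\int v^+\xi$. Its optimality condition is the stationary problem
\begin{equation}\label{st}
\mu-\eps\Delta\psi=v,\qquad\psi\in\xi\,\Sign^+(\mu)\qquad\text{a.e. in }B.
\end{equation}
The inclusion means that $0\le\psi\le\xi$, that $\psi=\xi$ on $[\mu>0]$, and that $\psi=0$ on $[\mu<0]$. The next lemma is proved in the Appendix.

\begin{lemma}\label{stat}
Let $1<s\le\infty$, $\sigma:=\min(s,2)$ and $v\in L^s(B)$. Then \eqref{st} has a unique solution $(\mu,\psi)\in L^\sigma(B)\times W^{2,\sigma}(B)$, and $\psi$ attains the supremum defining $J_\eps(v)$. Set $U:=[0<\psi<\xi]$ and $\Lambda:=[\psi=\xi>0]$. Almost everywhere in $B$,
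\begin{equation}\label{ident}
\Delta\psi=-\frac v\eps\,\chi_U+\Delta\xi\,\chi_\Lambda,\qquad
\nabla\psi=\nabla\psi\,\chi_U+\nabla\xi\,\chi_\Lambda,\qquad
\mu\nabla\psi=\mu^+\nabla\xi .
\end{equation}
There is a constant $C=C(N,s,\xi)$, independent of $\eps$, such that
\begin{equation}\label{bound}
\|\mu\|_s+\eps\|\Delta\psi\|_s+\eps\|\nabla\psi\|_{2s}^2\le C(1+\|v\|_s).
\end{equation}
If $(\hat\mu,\hat\psi)$ corresponds to $\hat v\in L^s(B)$, then
\begin{equation}\label{contr}
\|\mu-\hat\mu\|_1\le\|v-\hat v\|_1,\qquad
\eps\|\nabla(\psi-\hat\psi)\|_2^2\le\|\xi\|_\infty\|v-\hat v\|_1 .
\end{equation}
\end{lemma}

Put $S:=\frac12\big(\nabla V+\nabla V^{T}-(\nabla\cdot V)I\big)$. The following identity is our renormalized formulation.

\begin{proposition}\label{renorm}
Let $(u,p,F)$ be a solution of \eqref{gen} satisfying \eqref{sign}. Let $(\mu(t),\psi(t))$ solve \eqref{st} with $v=u(t)$. Then, for a.e. $t$,
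\begin{multline}\label{ren}
J_\eps(u(t))-J_\eps(u_0)\\
=\int_0^t\!\!\int\Big(p\,\Delta\psi+F\cdot\nabla\psi+\mu^+V\cdot\nabla\xi+\eps\,S\nabla\psi\cdot\nabla\psi+f\psi\Big).
\end{multline}
\end{proposition}

We first compute the transport term for bounded functions. We then reach the general case by smoothing.

\begin{lemma}\label{drift}
Let $v\in L^\infty(B)$ and $V\in W^{1,1}(B)^N$, and let $(\mu,\psi)$ solve \eqref{st}. Then
$$\int v\,V\cdot\nabla\psi=\int\mu^+V\cdot\nabla\xi+\eps\int S\nabla\psi\cdot\nabla\psi .$$
\end{lemma}

\begin{proof}
By \eqref{st} and \eqref{ident}, $v\nabla\psi=\mu^+\nabla\xi-\eps\Delta\psi\,\nabla\psi$. The function $\psi$ belongs to $H^2(B)$ and has compact support. For smooth $V$ we therefore have
$$-\int\Delta\psi\;V\cdot\nabla\psi=\sum_{i,j}\int\partial_iV_j\,\partial_i\psi\,\partial_j\psi+\frac12\int V\cdot\nabla|\nabla\psi|^2=\int S\nabla\psi\cdot\nabla\psi .$$
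By \eqref{bound} with $s=\infty$, both $\nabla\psi$ and $\Delta\psi$ are bounded. So the equality of the first and last terms extends to $V\in W^{1,1}(B)^N$ by density.
\end{proof}

We shall use the following elementary fact several times. Let $1\le k<\infty$. If $h_n\to h$ in $L^k(B)$, $z_n\to z$ in $L^1(B)$, and $z_n$ is bounded in $L^{k'}(B)$, then
\begin{equation}\label{prod}
\int h_nz_n\to\int hz .
\end{equation}
Indeed, $z_n\to z$ weakly-$*$ in $L^{k'}(B)$.

\begin{proof}[Proof of Proposition \ref{renorm}]
Let $B':=B+B_1$. The function
\begin{multline*}
\omega(t):=\big(1+\|u\|_{L^s(B')}\big)\big(\|V\|_{W^{1,r}(B')}+\|p\|_{L^r(B')}+\|g^2\|_{L^r(B')}\big)\\
+\|f\|_{L^1(B')}
\end{multline*}
belongs to $L^1(0,T)$. Let $\ell:=2r/(r+1)$, the conjugate exponent of $2s$. By \eqref{sign} and H\"older's inequality,
\begin{equation}\label{Fbound}
\|F\|_{L^\ell(B')}^2\le\|g^2\|_{L^r(B')}\,\|u\|_{L^s(B')}\,\|p\|_{L^r(B')} .
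\end{equation}

Let $\rho_n$ be standard even mollifiers in $x$, supported in $B_{1/n}$. Denote by $u_n,p_n,F_n,f_n$ the convolutions with $\rho_n$. Then $u_n\in W^{1,1}(0,T;L^1(B))$, $u_n(0)=\rho_n*u_0$, and
\begin{gather*}
\partial_tu_n=\Delta p_n-\nabla\cdot(u_nV+F_n)+f_n+c_n,\\
c_n:=\nabla\cdot(u_nV)-\rho_n*\nabla\cdot(uV).
\end{gather*}
The commutator lemma \cite[Lemma II.1]{DL} states that, for $V(t)\in W^{1,r}_\loc$ and $u(t)\in L^s_\loc$,
$$\|c_n(t)\|_1\to0\quad\text{and}\quad\|c_n(t)\|_1\le C\|V(t)\|_{W^{1,r}(B')}\|u(t)\|_{L^s(B')}.$$

Let $(\mu_n(t),\psi_n(t))$ solve \eqref{st} with $v=u_n(t)$. Since $J_\eps$ is Lipschitz, $J_\eps(u_n)$ is absolutely continuous in time. Take $t$ at which both $u_n$ and $J_\eps(u_n)$ are differentiable. As $\psi_n(t)$ is a maximizer, the function
$$\tau\mapsto J_\eps(u_n(\tau))-\int\Big(u_n(\tau)\psi_n(t)-\frac\eps2|\nabla\psi_n(t)|^2\Big)$$
is nonnegative and vanishes at $\tau=t$. Its derivative vanishes there, so $\frac d{dt}J_\eps(u_n)=\int\psi_n\,\partial_tu_n$. We apply Lemma \ref{drift} to the bounded function $u_n(t)$ and obtain, for a.e. $t$,
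\begin{multline}\label{renn}
\frac d{dt}J_\eps(u_n)=\int\Big(p_n\Delta\psi_n+F_n\cdot\nabla\psi_n+\mu_n^+V\cdot\nabla\xi\\
+\eps\,S\nabla\psi_n\cdot\nabla\psi_n+(f_n+c_n)\psi_n\Big).
\end{multline}

We now let $n\to\infty$ with $\eps$ fixed. For a.e. $t$, $u_n(t)$ converges to $u(t)$ in $L^1(B)$ and is bounded in $L^s(B)$. By \eqref{contr} and \eqref{st}, the functions
$$\Delta\psi_n,\qquad\mu_n^+,\qquad\nabla\psi_n\otimes\nabla\psi_n,\qquad\nabla\psi_n,\qquad\psi_n$$
converge in $L^1(B)$ to the same expressions in $(\mu,\psi)$. By \eqref{bound}, the first three are bounded in $L^s$ and the fourth in $L^{2s}$. The last is bounded in $L^\infty$. Moreover $p_n\to p$ in $L^r$, $F_n\to F$ in $L^\ell$, and $f_n+c_n\to f$ in $L^1$.

By \eqref{prod}, the right-hand side of \eqref{renn} converges for a.e. $t$ to the space integral in \eqref{ren}. By \eqref{bound} and \eqref{Fbound}, its absolute value is at most $C_\eps\,\omega(t)$. Integrating in time and using dominated convergence, we get \eqref{ren}.
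\end{proof}

To remove $\eps$, we need more than the bound \eqref{bound}. The point is that $-\eps\Delta\psi$ has the sign of $v$ up to a small error, so its weak convergence implies strong convergence.

\begin{lemma}\label{limit}
Let $v\in L^s(B)$ and let $(\mu_\eps,\psi_\eps)$ solve \eqref{st}. As $\eps\to0$,
$$\mu_\eps\to v\quad\text{and}\quad\eps|\nabla\psi_\eps|^2\to0\qquad\text{in }L^1(B).$$
Moreover, $J_\eps(v)\to\int v^+\xi$ for every $v\in L^1(B)$.
\end{lemma}

\begin{proof}
Since $0\le\psi_\eps\le\xi$, we have $\eps\Delta\psi_\eps\to0$ in $\D'(B)$. By \eqref{bound}, the convergence also holds weakly in $L^\sigma(B)$. Using \eqref{ident}, we find
$$\int_{U_\eps}|v|=-\int\eps\Delta\psi_\eps\,\Sign_0(v)+\eps\int_{\Lambda_\eps}\Delta\xi\,\Sign_0(v)\longrightarrow0 .$$
Hence $\|\mu_\eps-v\|_1=\eps\|\Delta\psi_\eps\|_1\to0$. It follows that
$$\eps\int|\nabla\psi_\eps|^2=-\eps\int\psi_\eps\Delta\psi_\eps\to0 .$$
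Since $\mu_\eps\psi_\eps=\mu_\eps^+\xi$, we get
$$J_\eps(v)=\int\mu_\eps^+\xi+\frac\eps2\int|\nabla\psi_\eps|^2\longrightarrow\int v^+\xi .$$
This last limit extends to $v\in L^1(B)$, because the $J_\eps$ are uniformly Lipschitz.
\end{proof}

\begin{proposition}[Kato's inequality]\label{kato}
Let $(u,p,F)$ be a solution of \eqref{gen} satisfying \eqref{sign}, and let $0\le\xi\in\D(\R^N)$. Then, for a.e. $t$,
\begin{multline}\label{katoineq}
\int u(t)^+\xi\le\int u_0^+\xi+\int_0^t\!\!\int_{[u>0]}\big(p\,\Delta\xi+(uV+F)\cdot\nabla\xi+f\xi\big)\\
+\int_0^t\!\!\int_{[u=0]}\big(p^+(\Delta\xi)^++f^+\xi\big).
\end{multline}
\end{proposition}

\begin{proof}
On $U_\eps$, \eqref{ident} and \eqref{sign} give
$$p\,\Delta\psi_\eps+F\cdot\nabla\psi_\eps\le-\frac{up}\eps+g\sqrt{up}\,|\nabla\psi_\eps|\le\frac{g^2}4\,\eps|\nabla\psi_\eps|^2 .$$
Therefore \eqref{ren} implies
$$J_\eps(u(t))-J_\eps(u_0)\le\int_0^t\big(I_\eps^1+I_\eps^2+I_\eps^3\big),$$
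where
\begin{gather*}
I^1_\eps:=\int\Big(|S|+\frac{g^2}4\Big)\eps|\nabla\psi_\eps|^2,\qquad
I^2_\eps:=\int\mu_\eps^+V\cdot\nabla\xi,\\
I^3_\eps:=\int\Big(\chi_{\Lambda_\eps}(p\,\Delta\xi+F\cdot\nabla\xi)+f\psi_\eps\Big).
\end{gather*}
By \eqref{bound} and \eqref{Fbound}, each $|I^j_\eps|$ is at most $C\omega$, with $C$ independent of $\eps$. By Fatou's lemma it is enough to compute the upper limits at almost every fixed time.

Lemma \ref{limit}, \eqref{bound} and \eqref{prod} give $I_\eps^1\to0$ and $I_\eps^2\to\int u^+V\cdot\nabla\xi$.

In $I_\eps^3$ we may discard the set $[\xi=0]$, on which $\nabla\xi$ and $\Delta\xi$ vanish a.e. In $[\xi>0]$, we have $[\mu_\eps>0]\subset\Lambda_\eps$ and $[\mu_\eps<0]\subset[\psi_\eps=0]$. Since $\mu_\eps\to u$ in $L^1(B)$, it follows that
$$\chi_{\Lambda_\eps}\to\chi_{[u>0]}\quad\text{and}\quad\psi_\eps\to\xi\chi_{[u>0]}\qquad\text{in measure on }[u\ne0]\cap[\xi>0].$$
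On $[u=0]$ we have $F=0$ and $f\psi_\eps\le f^+\xi$. On $[u=0]\cap\Lambda_\eps$ we also have $\eps\Delta\xi=\mu_\eps\ge0$, so that $p\,\Delta\xi\le p^+(\Delta\xi)^+$. Hence
$$\limsup_{\eps\to0}I_\eps^3\le\int_{[u>0]}\big(p\,\Delta\xi+F\cdot\nabla\xi+f\xi\big)+\int_{[u=0]}\big(p^+(\Delta\xi)^++f^+\xi\big).$$
We let $\eps\to0$ along a sequence and conclude with the last part of Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta\in\D(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let $\theta:=1$ if $N\le2$, and $\theta(x):=(1+|x|^2)^{1-N/2}$ if $N\ge3$. In both cases $\Delta\theta\le0$. For integers $R\ge\lambda\ge1$, the function $\xi(x):=\theta(x/\lambda)\eta(x/R)$ satisfies
$$0\le\xi\le1,\qquad|\nabla\xi|\le\frac C{\lambda+|x|},\qquad(\Delta\xi)^+\le\frac{C_\lambda}{R^{\max(N,2)}}\,\chi_{B_{2R}} .$$
Since $p\ge0$ on $[u>0]$, inequality \eqref{katoineq} gives, for a.e. $t$,
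\begin{multline*}
\int_{\R^N} u(t)^+\xi\le\int_{\R^N} u_0^++\int_0^t\!\!\int_{\R^N} f^+\\
+\frac{C_\lambda}{R^{\max(N,2)}}\int_0^T\!\!\int_{B_{2R}}|p|+C\iint_Q\frac{|uV+F|}{\lambda+|x|}.
\end{multline*}
Let $R\to\infty$ and then $\lambda\to\infty$. The last two terms vanish by \eqref{growth}, and Fatou's lemma applies on the left.
\end{proof}

\section{Existence and uniqueness for the stochastic problem}\label{stoch}

In this section $q=r=1$, $f=0$, and $u_0$ is a bounded probability density. A \emph{regular solution} of \eqref{sde} is a weak solution in the probabilistic sense, with initial law $u_0\,dx$, such that $u$ is a bounded Borel function on $Q$ and $(u,\beta(\cdot,u),\Phi(\cdot,u))$ satisfies \eqref{growth}.

\begin{theorem}\label{mv}
\begin{enumerate}
\item Any two regular solutions of \eqref{sde} have the same law on $C([0,T];\R^N)$. Every regular solution is a Markov process.
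\item Assume that $\Phi=0$, that $\beta=\beta(z)$ is continuous with $\beta(z)=O(z)$ as $z\downarrow0$, that $V$ satisfies \eqref{DLV}, and that $(\nabla\cdot V)^-\in L^1(0,T;L^\infty)$. Then \eqref{sde} has a regular solution.
\end{enumerate}
\end{theorem}

Part (1) includes the linear equation $dX_t=b\,dt+\sqrt{2a}\,dW_t$ under \eqref{structlin}. We prove the two parts separately.

\begin{proof}[Proof of Theorem \ref{mv} (1)]
Let $X^1,X^2$ be regular solutions. By It\^o's formula, their densities are admissible solutions of \eqref{nonlin}. The stochastic integrals that appear are martingales, because $\beta(\cdot,u)$ is integrable on $(0,T)\times B_R$ for each $R$. By Corollary \ref{cor}, the two densities agree a.e. Call the common density $u$ and set
$$a:=\beta(\cdot,u)/u,\qquad b:=V+\Phi(\cdot,u)/u .$$
Taking $\hat z=0$ in \eqref{struct}, we see that \eqref{structlin} holds. The marginals are absolutely continuous, so the choice of a version of $u$ does not matter. Thus, for $i=1,2$ and $\zeta\in\D(\R^N)$,
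\begin{equation}\label{mart}
\zeta(X^i_t)-\int_0^t(a\Delta\zeta+b\cdot\nabla\zeta)(\tau,X^i_\tau)\,d\tau\quad\text{is a martingale.}
\end{equation}

Fix $t_0\in[0,T)$. Let $Z_i$ be a bounded measurable function of $(X^i_\tau)_{\tau\le t_0}$. For $t\ge t_0$, define a signed measure $v(t)$ by
$$\langle v(t),\zeta\rangle:=\EE[Z_1\zeta(X^1_t)]-\EE[Z_2\zeta(X^2_t)].$$
We claim that
\begin{equation}\label{claim}
v(t_0)=0\quad\Longrightarrow\quad v(t)=0\ \text{ for all }t\in[t_0,T].
\end{equation}
Indeed, $v$ has a density with $|v|\le Cu$. By \eqref{mart}, it solves \eqref{lin} on $(t_0,T)$ with zero data. It is admissible, since $|av|\le C\beta(\cdot,u)$ and $|bv|\le C|uV+\Phi(\cdot,u)|$. Corollary \ref{cor} gives $v(t)=0$ for a.e. $t$, and the continuity of the paths gives it for all $t$.

Suppose that $X^1$ and $X^2$ have the same joint law at times $0=t_1<\dots<t_k$. This is true for $k=1$. Apply \eqref{claim} with $t_0=t_k$ and $Z_i=h(X^i_{t_1},\dots,X^i_{t_k})$, where $h$ is bounded and Borel. It shows that the joint laws still agree when any time $t_{k+1}>t_k$ is added. By induction, $X^1$ and $X^2$ have the same law.

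Finally, take $X^1=X^2=X$, $Z_1=Z$ and $Z_2=\EE[Z\,|\,X_{t_0}]$. Then \eqref{claim} yields
$$\EE[Z\zeta(X_t)]=\EE\big[Z\,\EE[\zeta(X_t)\,|\,X_{t_0}]\big]\qquad\text{for }t\ge t_0,$$
which is the Markov property.
\end{proof}

For existence we first solve the PDE. The argument is standard, and we include it for completeness.

\begin{lemma}\label{exist}
Under the assumptions of Theorem \ref{mv} (2), problem \eqref{nonlin} has a bounded admissible solution $u$ such that $t\mapsto u(t)\,dx$ is a narrowly continuous curve of probability measures.
\end{lemma}

\begin{proof}
Choose smooth functions $\beta_n\to\beta$ locally uniformly, with $\beta_n(0)=0$ and $\beta_n'>0$. Extend $V$ by zero in time and let $V_n$ be its mollification in $(t,x)$. Choose $u_{0,n}\in\D(B_n)$ converging to $u_0$ in $L^1$, with $0\le u_{0,n}\le\|u_0\|_\infty$ and $\int u_{0,n}\le1$.

Let $u_n$ be the classical solution of the corresponding problem in $B_n$, with $u_n=0$ on $\partial B_n$. Set $p_n:=\beta_n(u_n)$. The maximum principle and integration over $B_n$ give
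$$0\le u_n\le\|u_0\|_\infty\exp\int_0^T\|(\nabla\cdot V)^-\|_{L^\infty}\,dt,\qquad\int u_n(t)\le1 .$$
Let $j_n(z):=\int_0^z\beta_n$. Testing the equation with $p_n$, we get
$$\frac d{dt}\int j_n(u_n)+\int|\nabla p_n|^2=-\int\big(u_np_n-j_n(u_n)\big)\nabla\cdot V_n .$$
Since $0\le u_np_n-j_n(u_n)\le Cu_n$, the sequence $p_n$ is bounded in $L^2(0,T;H^1_\loc)$.

For $\zeta\in\D(\R^N)$, the functions $t\mapsto\int u_n(t)\zeta$ are equicontinuous, by the equation. Along a subsequence, $u_n(t)\to u(t)$ weakly-$*$ in $L^\infty$ for every $t$, and $p_n\to p$ weakly in $L^2(0,T;H^1_\loc)$. Then $\zeta u_n\to\zeta u$ in $L^2(0,T;H^{-1})$, so $u_np_n\to up$ in $\D'(Q)$.

We can therefore pass to the limit in $(u_n-k)(p_n-\beta_n(k))\ge0$. This gives $(u-k)(p-\beta(k))\ge0$ a.e., for every rational $k$. As $\beta$ is continuous, $p=\beta(u)$. Thus $u$ solves \eqref{nonlin}, and it is admissible by Remark \ref{remgrowth}. Since $\beta(u)\le Cu$, testing with $\eta(x/R)$ and letting $R\to\infty$ gives $\int u(t)=1$ for all $t$. Together with weak-$*$ continuity, this gives narrow continuity.
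\end{proof}

\begin{proof}[Proof of Theorem \ref{mv} (2)]
We use the superposition principle of \cite{Fi,Tr}, in the form proved in \cite{BRS}. It applies to a narrowly continuous curve of probability measures $\nu_t$ that solves \eqref{lin} with $f=0$ and satisfies
$$\int_0^T\!\!\int\Big(\frac a{1+|x|^2}+\frac{|b|}{1+|x|}\Big)\,d\nu_t\,dt<\infty .$$
It states that $\nu_t$ is then the curve of marginals of a solution of the martingale problem for $a\Delta+b\cdot\nabla$. Equivalently, it is the curve of marginals of a weak solution of $dX_t=b\,dt+\sqrt{2a}\,dW_t$.

Take $\nu_t=u(t)\,dx$ from Lemma \ref{exist}, $a=\beta(u)/u$ and $b=V$. The integrability condition holds, because $a$ is bounded and $V$ satisfies \eqref{DLV}. The resulting process is a regular solution of \eqref{sde}.
\end{proof}

\section{Extension, comments and remarks}\label{ext}

\noindent(1) \emph{Matrix coefficients.} The diffusion need not be isotropic, as long as its roughness and its degeneracy are carried by a scalar factor.

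\begin{proposition}
Let $A$ be a locally Lipschitz map from $[0,T]\times\R^N$ into the symmetric positive definite matrices. Let $0\le a\in E$ and assume \eqref{structlin}. Then the conclusions of Corollary \ref{cor} hold for distributional solutions of
$$\partial_tu-\sum_{i,j}\partial_i\partial_j(aA_{ij}u)+\nabla\cdot(bu)=f$$
such that $u\in E'$, $au\in E$ and $\big(\frac{a|A|}{1+|x|^2}+\frac{|b|}{1+|x|}\big)u\in L^1(Q)$.
\end{proposition}

\begin{proof}
Let $u$ be the difference of two solutions. Put $L:=\nabla\cdot(A\nabla)$, $p:=au$ and $F:=(b-V)u-p\,\nabla\cdot A$. The equation becomes \eqref{gen} with $L$ in place of $\Delta$. Condition \eqref{sign} holds with $g+|\nabla\cdot A|\sqrt a$ in place of $g$. We repeat Section \ref{comp} with $L$ in place of $\Delta$, and with $A\nabla\zeta\cdot\nabla\zeta$ in the definition of $J_\eps$. Four points change.

(a) For $s<\infty$, estimate \eqref{bound} follows from $\|\psi\|_{W^{2,s}}\le C(\|L\psi\|_s+\|\psi\|_s)$; see \cite[Chapter 9]{GT}. For $s=\infty$, we use the interior estimate
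$$\|\nabla\psi\|_\infty\le C\big(d^{-1}\|\psi\|_\infty+d\,\|L\psi\|_\infty\big),\qquad0<d\le1,$$
with $d^2=\eps/(1+\|v\|_\infty)$. The constants are uniform in $t$.

(b) The identity in the proof of Lemma \ref{drift} becomes, with summation over repeated indices,
$$-\int L\psi\;V\cdot\nabla\psi=\int A_{ij}\,\partial_iV_k\,\partial_j\psi\,\partial_k\psi-\frac12\int\nabla\cdot(A_{ij}V)\,\partial_i\psi\,\partial_j\psi .$$

(c) The functional $J_\eps(v)$ is now Lipschitz in $t$, with constant $C\|v\|_1$. The minimum argument adds the term $-\frac\eps2\int\partial_tA\,\nabla\psi_n\cdot\nabla\psi_n$ to \eqref{renn}. Together with (b), this replaces $S$ by a matrix bounded on $(0,T)\times B$ by $C(1+|V|+|\nabla V|)$, which belongs to $E$.

(d) The first term of \eqref{renn} becomes $\int_{B'}p\,L(\rho_n*\psi_n)$. Since $A$ is Lipschitz, Friedrichs' commutator estimate gives
$$\|L(\rho_n*\psi_n)-\rho_n*L\psi_n\|_{L^s(B')}\le C\|\nabla\psi_n\|_s .$$
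So $L(\rho_n*\psi_n)$ has $L^s$ norm at most $C_\eps(1+\|u\|_{L^s(B')})$. It converges to $L\psi$ in distributions, hence weakly-$*$ in $L^s$, and the term passes to the limit.

We obtain \eqref{katoineq} with the integrand $u\,(aA:D^2\xi+b\cdot\nabla\xi)+f\xi$ on $[u>0]$, and $f^+\xi$ on $[u=0]$. It remains to take $\xi=\eta(x/R)$ and let $R\to\infty$.
\end{proof}

\noindent(2) \emph{Graphs.} Theorem \ref{main} also applies to multivalued nonlinearities. Consider the constraints $u\le\kappa$, $p\ge0$, $p(\kappa-u)=0$, with any measurable threshold $\kappa(t,x)$. Two such couples satisfy
$$(u_1-u_2)(p_1-p_2)=p_1(\kappa-u_2)+p_2(\kappa-u_1)\ge0 .$$
So admissible solutions of \eqref{gen} with $F=0$ and these constraints satisfy the $L^1$-comparison principle.

\medskip
\noindent(3) \emph{The exponents are optimal in the absence of a condition on $\nabla\cdot V$.} This is shown by a classical example with $N=1$ and $a=0$. For $0\le\alpha<1$, let
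$$V(x)=\Sign_0(x)\,|x|^\alpha,\qquad u(t,x)=\frac1{V(x)}\,\chi_{[\,|x|^{1-\alpha}<(1-\alpha)t\,]} .$$
Then $u$ is a nonzero, compactly supported solution with zero data. If $\frac1r+\frac1k>1$ and $1-\frac1r<\alpha<\frac1k$, then $V\in W^{1,r}_\loc$ and $u\in L^\infty(0,T;L^k)$. For $\alpha=0$, $V$ is in $BV_\loc$ and $u$ is bounded.

\medskip
\noindent(4) \emph{A condition on the marginals is needed in Theorem \ref{mv}.} Take $N=1$, $b=0$ and $a=\frac12\chi_{[x\ne0]}$. Brownian motion and Brownian motion stopped at the origin solve the same equation, from any initial density. Only the first has absolutely continuous marginals.

\medskip
\noindent(5) \emph{What is not proved.} For a general measurable $a$, mass may concentrate, and we do not claim that \eqref{lin} has a solution in $E'$. We do not treat general measurable matrices. We also do not know whether Theorem \ref{main} holds for $BV$ fields with integrable divergence. Ambrosio's proof \cite{Am} for $a=0$ uses strongly anisotropic kernels, whereas the operator in \eqref{st} is dictated by the diffusion.

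\section{Appendix}

This section contains the proof of Lemma \ref{stat}. We use the following inequality, valid for $1<s\le\infty$ and bounded, compactly supported $\psi$ with $\Delta\psi\in L^s$:
\begin{equation}\label{GN}
\|\nabla\psi\|_{2s}^2\le C(N,s)\,\|\psi\|_\infty\|\Delta\psi\|_s .
\end{equation}
By mollification it is enough to consider smooth $\psi$. For $s<\infty$, combine the Gagliardo--Nirenberg inequality $\|\nabla\psi\|_{2s}^2\le C\|\psi\|_\infty\|D^2\psi\|_s$ \cite{Ni} with the Calder\'on--Zygmund inequality. For $s=\infty$, optimize over $d>0$ in the interior estimate $\|\nabla\psi\|_\infty\le C(d^{-1}\|\psi\|_\infty+d\,\|\Delta\psi\|_\infty)$; see \cite[Section 3.4]{GT}.

\begin{proof}[Proof of Lemma \ref{stat}]
\emph{Step 1: identities and bounds.} Let $(\mu,\psi)\in L^\sigma(B)\times W^{2,\sigma}(B)$ solve \eqref{st}. Then $\psi$ has compact support in $B$. The first and second derivatives of a $W^{2,\sigma}$ function vanish a.e. on its zero set. Apply this to $\psi$ and to $\psi-\xi$, and note that $\mu=0$ on $U$. This gives \eqref{ident}.

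In particular $\eps|\Delta\psi|\le|v|+|\Delta\xi|$, and \eqref{bound} follows from \eqref{GN}. Hence $\psi\in H^1_0(B)$, and we may test \eqref{st} with functions in $H^1(B)\cap L^\infty(B)$. If $\zeta\in H^1(B)$ and $0\le\zeta\le\xi$, then
$$\int v(\zeta-\psi)-\eps\int\nabla\psi\cdot\nabla(\zeta-\psi)=\int\mu(\zeta-\psi)\le0 .$$
By concavity, $\psi$ attains the supremum defining $J_\eps(v)$.

\emph{Step 2: contraction and uniqueness.} Put $z:=\psi-\hat\psi$, so that
$$\mu-\hat\mu-\eps\Delta z=v-\hat v .$$
Where $z>0$, we have $\psi>0$ and $\hat\psi<\xi$, hence $\mu\ge0\ge\hat\mu$. By symmetry, $(\mu-\hat\mu)z\ge0$ a.e. Testing with $z$ gives the second inequality in \eqref{contr}.

Next, test with $\max(-1,\min(z/\delta,1))$ and let $\delta\to0$. This gives
$$\int_{[z\ne0]}|\mu-\hat\mu|\le\int_{[z\ne0]}|v-\hat v| .$$
On $[z=0]$ we have $\Delta z=0$ a.e., so $\mu-\hat\mu=v-\hat v$ there. This proves \eqref{contr}, and uniqueness follows.

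\emph{Step 3: existence.} Assume first that $v$ is bounded. Following \cite{LS}, set $H_\delta(z):=\min(z^+/\delta,1)$ and
$$m_\delta(x,z):=(v+\eps\Delta\xi)^+H_\delta(z-\xi)-v^-H_\delta(-z).$$
This function is continuous and nondecreasing in $z$, and bounded uniformly in $\delta$. So the equation
$$m_\delta(\cdot,\psi_\delta)-\eps\Delta\psi_\delta=v$$
has a solution $\psi_\delta\in H^1_0(B)$, which is bounded in $H^2(B)$ uniformly in $\delta$.

On $[\psi_\delta>\xi+\delta]$ we have $-\Delta(\psi_\delta-\xi)\le0$. On $[\psi_\delta<-\delta]$ we have $-\Delta\psi_\delta\ge0$. Testing with $(\psi_\delta-\xi-\delta)^+$ and with $(\psi_\delta+\delta)^-$, we get $-\delta\le\psi_\delta\le\xi+\delta$.

Along a subsequence, $\psi_\delta\to\psi$ weakly in $H^2$ and a.e., and $m_\delta(\cdot,\psi_\delta)\to\mu$ weakly in $L^2$. Then $\mu-\eps\Delta\psi=v$ and $0\le\psi\le\xi$. On $[\psi<\xi]$ we have $H_\delta(\psi_\delta-\xi)\to0$ a.e., so $\mu\le0$ there. In the same way, $\mu\ge0$ on $[\psi>0]$. Thus $(\mu,\psi)$ solves \eqref{st}.

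For general $v\in L^s(B)$, solve \eqref{st} for the truncations of $v$. By \eqref{contr} the solutions converge in $L^1\times H^1$, and by \eqref{bound} they are bounded in $L^\sigma\times W^{2,\sigma}$. Since the graph $\Sign^+$ is closed, the limit solves \eqref{st}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{BLR} V. Barbu, Y. Li and M. R\"ockner, Uniqueness for nonlinear Fokker--Planck equations with general diffusion terms and their associated nonlinear Markov processes, arXiv:2607.15903.

\bibitem{BR} V. Barbu and M. R\"ockner, Uniqueness for nonlinear Fokker--Planck equations and for McKean--Vlasov SDEs: the degenerate case, \emph{J. Funct. Anal.} 285 (2023), 109980.

\bibitem{BeRu} N. Belaribi and F. Russo, Uniqueness for Fokker--Planck equations with measurable coefficients and applications to the fast diffusion equation, \emph{Electron. J. Probab.} 17 (2012), no. 84.

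\bibitem{BRR} Ph. Blanchard, M. R\"ockner and F. Russo, Probabilistic representation for solutions of an irregular porous media type equation, \emph{Ann. Probab.} 38 (2010), 1870--1900.

\bibitem{BRS} V. I. Bogachev, M. R\"ockner and S. V. Shaposhnikov, On the Ambrosio--Figalli--Trevisan superposition principle for probability solutions to Fokker--Planck--Kolmogorov equations, \emph{J. Dynam. Differential Equations} 33 (2021), 715--739.

\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

\bibitem{BC} H. Brezis and M. G. Crandall, Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, \emph{J. Math. Pures Appl.} 58 (1979), 153--163.

\bibitem{Ca} J. Carrillo, Entropy solutions for nonlinear degenerate problems, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

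\bibitem{CJ} N. Champagnat and P.-E. Jabin, Strong solutions to stochastic differential equations with rough coefficients, \emph{Ann. Probab.} 46 (2018), 1498--1541.

\bibitem{DDP} N. David, T. D\k{e}biec and B. Perthame, Convergence rate for the incompressible limit of nonlinear diffusion--advection equations, \emph{Ann. Inst. H. Poincar\'e C} 40 (2023), 511--529.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Fi} A. Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, \emph{J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ig} N. Igbida, $L^1$-theory for Hele-Shaw flow with linear drift, \emph{Math. Models Methods Appl. Sci.} 33 (2023), 1545--1576.

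\bibitem{Ig2} N. Igbida, $L^1$-theory for incompressible limit of reaction-diffusion porous medium flow with linear drift, arXiv preprint (2021).

\bibitem{KR} K. H. Karlsen and N. H. Risebro, On the uniqueness and stability of entropy solutions of nonlinear degenerate parabolic equations with rough coefficients, \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1081--1104.

\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, \emph{Comm. Partial Differential Equations} 33 (2008), 1272--1317.

\bibitem{LS} H. Lewy and G. Stampacchia, On the regularity of the solution of a variational inequality, \emph{Comm. Pure Appl. Math.} 22 (1969), 153--188.

\bibitem{LM} H. Li and L. Mu, Well-posedness and quantitative stability for degenerate Fokker--Planck equations with rough coefficients, arXiv:2611.01894.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

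\bibitem{RZ} M. R\"ockner and X. Zhang, Weak uniqueness of Fokker--Planck equations with degenerate and bounded coefficients, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 435--438.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Tr} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016), no. 22.

\end{thebibliography}

\end{document}
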